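\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\fS}{\mathfrak S}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

\title[Light-cone Eisenstein series of arbitrary forms]{Fourier expansion of light-cone Eisenstein series for arbitrary rational forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the Fourier expansion of the light-cone Eisenstein series of an arbitrary isotropic rational quadratic form of signature $(n+1,1)$, at every cusp and with arbitrary congruence conditions. We deduce a necessary and sufficient condition for an exceptional pole, and a functional equation for every form. We also obtain the sharp growth exponent $\frac{n-1}2$ on the critical line, pointwise for even $n$ and in mean square for all $n\ge2$. Finally, we show that for $n\ge34$ the Eisenstein series of a single cusp never has an expansion of this shape, because it has a pole at $s=n-1$.
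\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper studies the Fourier coefficients of Eisenstein series on arithmetic quotients of hyperbolic space $\bH^{n+1}$. To an isotropic rational quadratic form $Q$ of signature $(n+1,1)$, Kelmer and Yu \cite{KY} attached the light-cone Eisenstein series, a weighted sum of the Eisenstein series of all cusps of $\SO^+_Q(\Z)$. They found its Fourier expansion at one cusp for
$$Q_n=v_1^2+\dots+v_{n+1}^2-v_{n+2}^2,$$
and for the forms obtained by replacing $v_{n+2}$ with $dv_{n+2}$, where $d$ is odd and square-free. They left open whether this can be done for a general form \cite[\S1.8]{KY}. Maximal even lattices had been treated earlier by Hirai \cite{Hi}. We give the expansion for every form and every cusp, and use it to sharpen the results of \cite{KY} on poles, functional equations and supremum norms.

\begin{rem}
The exponential sums in our formula are those of Heath-Brown's circle method \cite{HB}. Their Dirichlet series also occur in Eisenstein series for the Weil representation \cite{BK}, and the divisor sum \eqref{e:Z} has the shape familiar from theta lifts \cite{Bo}. Kiefer \cite{Ki} used such lifts to expand Eisenstein series in signature $(2,l)$. Our derivation is a direct one.
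\end{rem}

After scaling, we may take $Q$ to be integer valued on a lattice $\Lambda$ of rank $n+2$. Put $(u,v)=Q(u+v)-Q(u)-Q(v)$, let $\Lambda^*$ be the dual lattice, and let $\Delta=[\Lambda^*:\Lambda]$. We realize $\bH^{n+1}$ as one sheet of $\{z\in\Lambda\otimes\R:(z,z)=-1\}$. Let $\cV^+$ be the set of zeros $v$ of $Q$ with $(v,z)<0$ on this sheet. For $\Re(s)>n$ define
$$E^*_Q(s,z)=\sum_{v\in\Lambda\cap\cV^+}|(v,z)|^{-s},\qquad E_Q(s,z)=\frac{E_Q^*(s,z)}{\zeta(s)}.$$
These are the series of \cite{KY}, up to factors $c^s$ with $c>0$.

\subsection{Fourier expansion}
A cusp is given by a primitive vector $\xi\in\Lambda\cap\cV^+$. Define $N\in\N$ by $(\xi,\Lambda)=N\Z$, and choose a rational zero $\xi'$ of $Q$ with $(\xi,\xi')=-1$. The orthogonal complement $W$ of $\xi,\xi'$ in $\Lambda\otimes\R$ is Euclidean, with $|x|^2=(x,x)$. Write $v_W$ for the projection of $v$ to $W$, and $\Lambda_\xi$ for the projection of $\Lambda\cap\xi^\perp$. The upper half space coordinates at $\xi$ are given by
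$$z=y^{-1}\bigl(\xi'+x+\tfrac12(|x|^2+y^2)\xi\bigr),\qquad x\in W,\ y>0.$$
For $\delta\in\Lambda^*$ let
$$S(r,\delta)=\sum_{b\in(\Z/r\Z)^\times}\ \sum_{v\in\Lambda/r\Lambda}e\Bigl(\frac{bQ(v)-(v,\delta)}r\Bigr),\qquad \fS(s,\delta)=\sum_{r\ge1}\frac{S(r,\delta)}{r^{s+2}}.$$
For even $n$, let $\chi$ be the primitive character attached to $\Q(\sqrt{(-1)^{n/2}\Delta})$. For odd $n$ and $Q(\delta)\ne0$, let $\chi_\delta$ be the one attached to $\Q(\sqrt{(-1)^{(n-1)/2}2\Delta Q(\delta)})$. A superscript $\Delta$ on an $L$-function means that the Euler factors at $p\mid2\Delta$ are removed.

\begin{Thm}\label{t:main}
For every $Q$ and every cusp $\xi$,
\begin{equation}\label{e:main}
\begin{split}
E_Q^*(s,z)={}&\zeta(s)y^s+\frac{2^s\pi^{\frac n2}\Gamma(s-\frac n2)}{\sqrt\Delta\,\Gamma(s)}Z(s;0)y^{n-s}\\
&+\frac{2^{s+1}\pi^s}{\sqrt\Delta\,\Gamma(s)}\sum_{0\ne\lambda\in\Lambda_\xi^*}Z(s;\lambda)|\lambda|^{s-\frac n2}y^{\frac n2}K_{s-\frac n2}(2\pi|\lambda|y)\,e((\lambda,x)),
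\end{split}
\end{equation}
where
\begin{equation}\label{e:Z}
Z(s;\lambda)=\sum_{d\ge1}d^{n-1-s}\sum_{\substack{\delta\in(\Lambda^*\cap\xi^\perp)/\Z\xi\\ d\delta_W=\lambda}}e(d(\delta,\xi'))\,\fS(s,\delta).
\end{equation}
For every $\delta\in\Lambda^*$ we have
\begin{equation}\label{e:L}
\fS(s,\delta)=\prod_p\epsilon_p(s,\delta)\times
\begin{cases}
1/L^\Delta(s-\frac n2+1,\chi)& n\text{ even},\ Q(\delta)\ne0,\\
L^\Delta(s-\frac n2,\chi)/L^\Delta(s-\frac n2+1,\chi)& n\text{ even},\ Q(\delta)=0,\\
L^\Delta(s-\frac{n-1}2,\chi_\delta)/\zeta^\Delta(2s-n+1)& n\text{ odd},\ Q(\delta)\ne0,\\
\zeta^\Delta(2s-n)/\zeta^\Delta(2s-n+1)& n\text{ odd},\ Q(\delta)=0.
\end{cases}
\end{equation}
Let $p\nmid2\Delta$. If $Q(\delta)=0$ then $\epsilon_p=1$. Otherwise, with $\alpha=v_p(Q(\delta))$ and $Y=p^{\frac n2-s}$,
\begin{equation}\label{e:good}
\epsilon_p(s,\delta)=\begin{cases}\sum_{0\le j\le\alpha}(\chi(p)Y)^j& n\text{ even},\\[2pt]
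\sum_{0\le2j\le\alpha}Y^{2j}-\chi_\delta(p)p^{-\frac12}\sum_{0<2j\le\alpha}Y^{2j-1}& n\text{ odd}.\end{cases}
\end{equation}
For $p\mid2\Delta$ we have $\epsilon_p(s,\delta)=\sum_{k\ge0}S(p^k,\delta)p^{-k(s+2)}$. If $Q(\delta)\neq0$, the terms with $k>v_p(16p\Delta^2Q(\delta))$ vanish. If $Q(\delta)=0$, then $S(p^{k+2},\delta)=p^{n+4}S(p^k,\delta)$ for $k\ge v_p(2\Delta)$.
\end{Thm}

For $\lambda\ne0$ the sum \eqref{e:Z} is finite, while
\begin{equation}\label{e:Z0}
Z(s;0)=\sum_{j\bmod N}\fS(s,j\xi/N)\sum_{d\ge1}e(-dj/N)\,d^{n-1-s}.
\end{equation}
The version with congruence conditions is Theorem \ref{t:weights}. We turn to the consequences.

\subsection{Exceptional poles}
A pole in $(\frac n2,n)$ is called \emph{exceptional}. For general $Q$, Kelmer and Yu deduced from the circle method that only $s=\lfloor\frac{n+2}2\rfloor$ can occur. They excluded it when $n\equiv2\pmod4$, and when $4\mid n$ and $\Delta$ is not a square \cite[\S1.8]{KY}. Whether it occurs decides whether their second moment formula has a secondary term \cite[\S1.1]{KY2}. We settle all remaining cases.

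Replace $\Lambda$ by the sublattice generated by the zeros of $Q$, and then divide $Q$ by the greatest common divisor of its values. This changes $E_Q$ only by a factor $c^s$, and we call the resulting form \emph{normalized}.

\begin{Thm}\label{t:poles}
Let $Q$ be normalized. Then $E_Q(s,z)$ has an exceptional pole if and only if $n\ge5$, $n\equiv1\pmod4$, and there is no prime $p$ for which $Q$ is equivalent over $\Z_p$ to
\begin{equation}\label{e:special}
x_1x_2+\dots+x_{n-2}x_{n-1}+A(x_n,x_{n+1},x_{n+2})
\end{equation}
with $A$ anisotropic over $\Q_p$. In that case the only exceptional pole is $s=\frac{n+1}2$.
\end{Thm}

The possible poles in the rest of the plane are located in Proposition \ref{p:allpoles}.

\subsection{Functional equation}
Let $E^*(s,z;\delta+\Lambda)$ denote the sum of $|(v,z)|^{-s}$ over $(\delta+\Lambda)\cap\cV^+$.

\begin{Thm}\label{t:FE}
For every $Q$,
$$E_Q^*(s,z)=\frac{2^{2s-n+1}\pi^{s-\frac n2}\Gamma(s-\frac n2)\Gamma(n-s)\cos\frac{\pi(n-s)}2}{\sqrt\Delta\,\Gamma(s)}\sum_\delta\fS(s,\delta)E^*(n-s,z;\delta+\Lambda),$$
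where $\delta\in\cV^+$ runs over representatives of the classes in $\Lambda^*/\Lambda$ that meet $\cV^+$.
\end{Thm}

\begin{rem}
The zeros of $Q_n$ lie in the lattice of vectors with even coordinate sum. On the nonzero classes of its dual, $\frac12Q_n$ takes the values $\frac12,\frac n8,\frac n8$ modulo $1$. So there is only one term when $8\nmid n$, which explains the scalar functional equation of \cite[\S1.4]{KY}.
\end{rem}

\subsection{Supremum norms}
Let $\nu_Q$, respectively $\tilde\nu_Q$, be the infimum of all $\nu$ such that
$$E_Q(\tfrac n2+it,z)\ll(1+|t|)^\nu,\quad\text{respectively}\quad\int_{-T}^T|E_Q(\tfrac n2+it,z)|^2\,dt\ll T^{2\nu+1}\quad(T\ge1),$$
uniformly for $z$ in compact sets. For $Q=Q_n$ and $n\ge2$, it is shown in \cite[\S1.6]{KY} that both exponents lie in $[\frac n2-1,\frac n2]$ for even $n$ and in $[\frac n2-1,\frac{3n}4]$ for odd $n$. Kelmer, Kontorovich and Lutsko \cite{KKL} obtained the exponent $\frac12$ for the Picard group, using work of Blomer \cite{Bl}. They suggested the value $\frac{n-1}2$ in general, and noted that no exponent below $\frac n2$ was known for $n\ge3$.

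\begin{Thm}\label{t:sup}
Let $n\ge2$ and let $Q$ be arbitrary. Then $\tilde\nu_Q=\frac{n-1}2$. For even $n$ we also have $\nu_Q=\frac{n-1}2$. For odd $n$ we have $\frac{n-1}2\le\nu_Q\le\frac{n-1}2+\frac16$, and the Lindel\"of hypothesis for Dirichlet $L$-functions implies $\nu_Q=\frac{n-1}2$.
\end{Thm}

\begin{rem}
We do not close the gap for odd $n$. By the evaluation of $E_{Q_3}$ at a special point in \cite[\S1.5]{KY}, the equality $\nu_{Q_3}=1$ would imply the Lindel\"of hypothesis for $\zeta(s)$.
\end{rem}

\subsection{Single cusps}
One would like an analogue of Theorem \ref{t:main} for the Eisenstein series of each cusp separately. Following Selberg \cite{Se}, Kelmer and Yu asked whether these series have exceptional poles that cancel in $E_Q$. They also asked whether the eigenvalues $s(n-s)$ with $s\in\Z\cap(\frac n2,n)$, constructed in \cite{CLPS}, are residual and occur at full level \cite[\S1.2]{KY}. Both questions have a positive answer in high dimension.

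\begin{Thm}\label{t:cusps}
\begin{enumerate}
\item Let $n\ge34$. For every $Q$ and every finite index subgroup of $\SO_Q^+(\Z)$, the Eisenstein series of every cusp has a pole at $s=n-1$.
\item Some Eisenstein series of $\SO^+_{Q_n}(\Z)$ has an exceptional pole if and only if $n\ge9$.
\item For $n\ge35$, every integer in $(\frac n2,n)$ is a pole of some Eisenstein series of $\SO^+_{Q_n}(\Z)$.
\end{enumerate}
\end{Thm}

For $n>3$, an expansion of the shape \eqref{e:main}--\eqref{e:L} allows no pole at $n-1$; see the proof of Proposition \ref{p:allpoles}. Hence the analogue for single cusps fails at every cusp once $n\ge34$. We do not claim that the bounds $34$ and $35$ are optimal. The conjecture of Burger, Li and Sarnak \cite{BLS} predicts that (3) lists all exceptional poles, but we do not prove this.

\subsection{Outline of the paper}
Section \ref{s:prelim} collects background. In Section \ref{s:apps} we state the expansion with congruence conditions and derive Theorems \ref{t:poles}, \ref{t:FE} and \ref{t:sup} from it. Section \ref{s:cusps} contains the proof of Theorem \ref{t:cusps}. The Fourier coefficients are computed in Section \ref{s:calc}.

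\section{Preliminaries}\label{s:prelim}
\subsection{Notation}
We write $e(t)=e^{2\pi it}$. For $t\in\Q_p$, we let $e_p(t)$ be the value of $e$ at the $p$-adic fractional part of $t$, so that $e=\prod_pe_p$ on $\Q$. A star on a sum restricts it to invertible residues. We put $\Lambda_p=\Lambda\otimes\Z_p$ and $\kappa_p=v_p(2\Delta)$. Since $\Delta\Lambda^*\subseteq\Lambda$, the form $2\Delta Q$ is integer valued on $\Lambda^*$. The lattice $\Z_p^2$ with the form $x_1x_2$ is denoted by $U$.

\subsection{Coordinates}
For $v=a\xi+w+c\xi'$ with $w\in W$, put $\tilde a=a-(w,x)+\frac c2|x|^2$. Then $c=-(v,\xi)$, and
\begin{equation}\label{e:coord}
-(v,z)=\frac{\tilde a}y+\frac{cy}2,\qquad (v,v)+2(v,z)^2=|w-cx|^2+\frac{2\tilde a^2}{y^2}+\frac{c^2y^2}2.
\end{equation}
If $Q(v)=0$ and $c\ne0$, the first formula becomes
\begin{equation}\label{e:height}
-(v,z)=\frac c{2y}\bigl(|x-w/c|^2+y^2\bigr).
\end{equation}
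Computing the Gram determinant in a basis adapted to $\Z\xi\subset\Lambda\cap\xi^\perp\subset\Lambda$ shows that $\Lambda_\xi$ has covolume $\sqrt\Delta/N$ and that $N\mid\Delta$. As $\Lambda\cap\xi^\perp$ is primitive in $\Lambda$, the projection $\Lambda^*\cap\xi^\perp\to\Lambda_\xi^*$ is onto. Its kernel is $N^{-1}\Z\xi$.

\subsection{Eisenstein series}\label{s:Eis}
Let $\Gamma$ have finite index in $\SO_Q^+(\Z)$, and let $\xi_1,\xi_2,\dots$ represent its finitely many cusps. Up to a factor $c^s$, the Eisenstein series of the cusp $\xi$ is $E_\xi(s,z)=\sum_{v\in\Gamma\xi}|(v,z)|^{-s}$. We recall some standard facts; see \cite[\S2.4]{KY}.

The series $E_{\xi_i}$ continues meromorphically and is a Laplace eigenfunction with eigenvalue $s(n-s)$. Its constant term at $\xi_j$ has the form $\mathbf 1_{i=j}y^s+\varphi_{ij}(s)y^{n-s}$, and
\begin{equation}\label{e:genFE}
E_{\xi_i}(s,z)=\sum_j\varphi_{ij}(s)E_{\xi_j}(n-s,z).
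\end{equation}
Its poles in $\Re(s)\ge\frac n2$ are simple and lie in $(\frac n2,n]$, and the residue at $n$ is a positive constant. All these residues are orthogonal to cusp forms. So a linear combination of the $E_{\xi_i}$ with holomorphic coefficients has an exceptional pole only if one of its constant terms does.

\subsection{Gauss sums}
Let $R$ be a $\Z_p$-lattice of rank $m$ with a nondegenerate $\Z_p$-valued quadratic form $Q$, and normalize Haar measure by $\vol(R)=1$. Weil's formula \cite{We} states that for $t\in\Q_p^\times$ and $u\in R\otimes\Q_p$,
\begin{equation}\label{e:Weil}
\int_{u+R}e_p(tQ(v))\,dv=\frac{\gamma_p(tQ)}{[R^*:R]^{1/2}\,|t|_p^{m/2}}\int_{R^*}e_p\bigl((u,v)-Q(v)/t\bigr)\,dv.
\end{equation}
Here $\gamma_p(tQ)$ is a root of unity that depends only on the Witt class of $tQ$. In particular, it depends on $t$ only modulo squares. For $R=\Lambda_p$ and even $n$, the ratio $\gamma_p(tQ)/\gamma_p(Q)$ is the Hilbert symbol $(t,(-1)^{n/2}\Delta)_p$.

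\section{The general expansion and its applications}\label{s:apps}
A \emph{weight} is a function $\phi$ on $\Lambda^*/\Lambda$ supported on the classes where $Q$ is integer valued. Put
$$E^*(s,z;\phi)=\sum_{v\in\Lambda^*\cap\cV^+}\phi(v)|(v,z)|^{-s}.$$
Any congruence condition modulo $h$ on the points of $\Lambda$ defines a weight for the lattice $h\Lambda$. The \emph{trivial weight} is the indicator function of $\Lambda$. If $\Gamma$ acts trivially on $\Lambda^*/\Lambda$, then
\begin{equation}\label{e:comb}
E^*(s,z;\phi)=\sum_j\zeta_{\xi_j}(s;\phi)E_{\xi_j}(s,z),\qquad\text{where }\ \zeta_\xi(s;\phi)=\sum_{a\in N^{-1}\N}\phi(a\xi)a^{-s}.
\end{equation}
Define $S_\phi$ and $\fS_\phi$ like $S$ and $\fS$, but summing over $v\in\Lambda^*/r\Lambda$ with the factor $\phi(v)$.

We call $\phi$ \emph{pure} if $\phi=\prod_p\phi_p$, where $\phi_p$ is a function on $\Lambda_p^*/\Lambda_p$ and $\phi_p(uv)=\psi_p(u)\phi_p(v)$ for $u\in\Z_p^\times$, with $\psi_p$ a Dirichlet character modulo $p^{\kappa_p}$. For $p\nmid2\Delta$ we take $\phi_p=1$. Every weight is a linear combination of pure ones. For pure $\phi$ put $\psi=\prod_p\psi_p$, $\psi^{(p)}=\prod_{q\ne p}\psi_q$, and
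$$\sigma_p(k,\delta)=\sideset{}{^*}\sum_{b\bmod p^k}\int_{\Lambda_p^*}\phi_p(v)\,e_p\Bigl(\frac{bQ(v)-(v,\delta)}{p^k}\Bigr)dv.$$

\begin{Thm}\label{t:weights}
\begin{enumerate}
\item[(a)] For every weight $\phi$, the formulas \eqref{e:main} and \eqref{e:Z} hold for $E^*(s,z;\phi)$, with $\zeta_\xi(s;\phi)$ and $\fS_\phi$ in place of $\zeta(s)$ and $\fS$.
\item[(b)] For pure $\phi$, the formula \eqref{e:L} holds for $\fS_\phi$, with $\psi\chi$, $\psi\chi_\delta$ and $L^\Delta(\cdot,\psi^2)$ in place of $\chi$, $\chi_\delta$ and $\zeta^\Delta$. In \eqref{e:good} one takes $Y=\psi(p)p^{\frac n2-s}$, and for $p\mid2\Delta$,
$$\epsilon_p(s,\delta)=\sum_{k\ge0}\sigma_p(k,\delta)\bigl(\psi^{(p)}(p)p^{n-s}\bigr)^k.$$
\item[(c)] Let $p\mid2\Delta$. Then $\sigma_p(k,\delta)$ depends on $\delta$ only through $\delta+\Lambda_p$ and $Q(\delta)$, and it is $O(p^{-kn/2})$ uniformly in $\delta$. If $Q(\delta)\ne0$, it vanishes for $k>v_p(16p\Delta^2Q(\delta))$. If $Q(\delta)=0$ and $k\ge\kappa_p$, then $\sigma_p(k+2,\delta)=p^{-n}\sigma_p(k,\delta)$. If in addition $n$ is even and $\phi$ is trivial, then $\sigma_p(k+1,\delta)=\chi(p)p^{-n/2}\sigma_p(k,\delta)$.
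\end{enumerate}
\end{Thm}

For the trivial weight $S(p^k,\delta)=p^{k(n+2)}\sigma_p(k,\delta)$, so this contains Theorem \ref{t:main}. In that case the substitutions $v\mapsto v/b$ and $b\mapsto1/b$ also give
\begin{equation}\label{e:density}
\sigma_p(k,\delta)=\sideset{}{^*}\sum_{b\bmod p^k}\int_{\Lambda_p-\delta}e_p\Bigl(\frac{b(Q(v)-Q(\delta))}{p^k}\Bigr)dv.
\end{equation}

\subsection{Poles}
\begin{Prop}\label{p:allpoles}
Let $\phi$ be pure. For even $n$, the function $L^\Delta(s-\frac n2+1,\psi\chi)E^*(s,z;\phi)$ is holomorphic outside $\{0,n\}$. For odd $n$, the function $L^\Delta(2s-n+1,\psi^2)E^*(s,z;\phi)$ is holomorphic outside $\{0,\frac{n+1}2,n\}$. If $\phi$ is trivial and $n\equiv3\pmod4$, it is also holomorphic at $\frac{n+1}2$.
\end{Prop}
\begin{proof}
The nonconstant Fourier coefficients involve only vectors $\delta$ with $Q(\delta)>0$. By Theorem \ref{t:weights}, after multiplication by the stated $L$-function they are entire, apart from a possible pole of $L^\Delta(s-\frac{n-1}2,\psi\chi_\delta)$ at $\frac{n+1}2$. For $n\equiv3\pmod4$ the character $\chi_\delta$ is odd, so this pole is absent when $\psi$ is principal.

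We finish as in \cite[\S4.1]{KY}. Suppose that $s_0$ is a pole of the function but not of any nonconstant coefficient. The leading Laurent coefficient is a $\Gamma$-invariant eigenfunction that depends only on $y$. It is therefore invariant under the unipotent radicals of two distinct parabolic subgroups. These generate $\SO_Q^+(\R)$, so it is constant and $s_0(n-s_0)=0$.
\end{proof}

It remains to decide when a local factor vanishes at $\frac{n+1}2$. Let $R$ be as in \eqref{e:Weil}, with $m\ge3$ odd. Put
$$G_R(t)=\int_Re_p(tQ(v))\,dv,\qquad P_R(X)=\sum_{k\ge0}X^k\sideset{}{^*}\sum_{b\bmod p^k}G_R(b/p^k).$$
By \eqref{e:Weil} the series converges for $|X|<p^{\frac{m-2}2}$. We set $\cD(R)=P_R(p^{\frac{m-3}2})$.

\begin{Lem}\label{l:local}
If $m\ge5$ and $\cD(R)=0$, then $R\cong U^{\frac{m-3}2}\oplus A$ with $A$ anisotropic.
\end{Lem}
\begin{proof}
The anisotropic kernel of $R\otimes\Q_p$ has dimension $1$ or $3$.

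\emph{Dimension $1$.} We show that $\cD(R)>0$. Since $G_R=1$ on $\Z_p$,
$$\cD(R)=\int_{\Q_p}\max(1,|t|_p)^{\frac{m-3}2}G_R(t)\,dt>\int_{\Q_p}|t|_p^{\frac{m-3}2}G_R(t)\,dt=:I.$$
Let $Q$ be Witt equivalent to $ax^2$, and put $I_j(u)=\int_{p^{-j}\Z_p}e_p(uax^2)\,dx$. By \eqref{e:Weil} we have $I_j(u)\ll|u|_p^{-1/2}$, and $I_j(u)$ tends to a fixed positive multiple of $\gamma_p(uQ)|u|_p^{-1/2}$ as $j\to\infty$. Apply \eqref{e:Weil} to $G_R$ and substitute $u=1/t$. By dominated convergence, $I$ is a positive multiple of
$$\lim_{j\to\infty}\int_{\Q_p}I_j(u)\int_{R^*}e_p(-uQ(v))\,dv\,du.$$
This is nonnegative, because the integral of $e_p(u(ax^2-Q(v)))$ over any ball $|u|_p\le p^i$ is nonnegative.

\emph{Dimension $3$.} We show for all odd $m\ge3$ that $\cD(R)\le0$, with equality only if $R$ has the stated form. We use induction on $m$ and then on $v_p(\det R)$. Let $\mu_k$ be the volume of $\{v\in R:p^k\mid Q(v)\}$. Then, as power series,
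$$P_R(X)=(1-X)\sum_{k\ge0}\mu_k(pX)^k.$$
If $m=3$, then $R$ is anisotropic, so $\mu_k\ll p^{-3k/2}$ and $\cD(R)=\lim p^k\mu_k=0$.

Let $m\ge5$. If $R=U\oplus R_1$, then $P_R(X)=P_{R_1}(X/p)$. So $\cD(R)=\cD(R_1)$, and the claim follows by induction.

Otherwise, by Hensel's lemma, every $v\in R$ with $p\mid Q(v)$ satisfies $(v,R)\subseteq p\Z_p$. These vectors therefore form a sublattice. Its index is $p^a$ with $a\le2$, since the quotient is anisotropic over $\F_p$. Let $R_1$ be this sublattice with the form $Q/p$. Then $\det R_1=p^{2a-m}\det R$ has smaller valuation, and $\mu_k(R)=p^{-a}\mu_{k-1}(R_1)$ for $k\ge1$. Hence
$$P_R(X)=1-X+p^{1-a}XP_{R_1}(X).$$
At $X=p^{\frac{m-3}2}>1$, the inequality $\cD(R_1)\le0$ gives $\cD(R)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poles}]
The series $E_Q$ and $E_Q^*$ have the same exceptional poles. By Proposition \ref{p:allpoles}, we may assume that $n\ge5$ and $n\equiv1\pmod4$, and consider only $s_0=\frac{n+1}2$.

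Suppose that $\Lambda_p=U^{\frac{n-1}2}\oplus A$ with $A$ anisotropic, which forces $p\mid2\Delta$. Let $Q(\delta)=0$, and let $\delta_A$ be the component of $\delta$ in $A\otimes\Q_p$. In \eqref{e:density} the hyperbolic planes contribute the factor $p^{-k(n-1)/2}$, which cancels $p^{k(n-s_0)}$. Therefore
$$\epsilon_p(s_0,\delta)=\lim_{k\to\infty}p^k\vol\{v\in A-\delta_A:p^k\mid Q(v)\}=0.$$
So $\fS(s,\delta)$ is holomorphic at $s_0$ whenever $Q(\delta)=0$. By \eqref{e:Z0}, no constant term has a pole at $s_0$, and hence neither does $E_Q^*$.

Now suppose that there is no such prime. The zeros of $Q$ generate $\Lambda$, and the values of $Q$ are coprime. So for each $p$ there is a zero $u_p\in\Lambda$ with $(u_p,\Lambda)\not\subseteq p\Z$. By weak approximation on the quadric $Q=0$, some cusp $\xi$ is proportional to $u_p$ modulo $p$ for all $p\mid\Delta$. This cusp has $N=1$, so
$$Z(s;0)=\zeta(s-n+1)\frac{\zeta^\Delta(2s-n)}{\zeta^\Delta(2s-n+1)}\prod_{p\mid2\Delta}\epsilon_p(s,0).$$
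By Lemma \ref{l:local}, $\epsilon_p(s_0,0)=\cD(\Lambda_p)\ne0$. Also $\zeta(\frac{3-n}2)\neq0$, as $\frac{3-n}2$ is a negative odd integer. Thus the constant term has a pole at $s_0$.
\end{proof}

\subsection{Functional equation}
\begin{proof}[Proof of Theorem \ref{t:FE}]
When $Q(\delta)=0$, the function $\fS(s,\delta)$ is even in $\delta$ and depends only on $\delta+\Lambda$. So Hurwitz's formula, applied to the inner sums in \eqref{e:Z0}, gives for $\Re(s)<n-1$
$$Z(s;0)=2(2\pi)^{s-n}\Gamma(n-s)\cos\tfrac{\pi(n-s)}2\sum_{a\in N^{-1}\N}\fS(s,a\xi)\,a^{s-n}.$$
By \eqref{e:comb} and \eqref{e:genFE}, both sides of the claimed identity are linear combinations of the $E_{\xi_j}(n-s,z)$. On the left, the coefficient of $E_{\xi_j}(n-s,z)$ is the coefficient of $y^{n-s}$ in \eqref{e:main} at $\xi_j$. On the right it is given by \eqref{e:comb}. The formula above shows that they agree.
\end{proof}

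\subsection{Supremum norms}
Let $n\ge2$, let $z$ lie in a fixed compact set, and write $s=\sigma+it$ with $t\ge1$. Below, $A$ is an arbitrarily large constant and $\varepsilon$ an arbitrarily small one. For $\delta\in\Lambda^*$ put $\delta_0=(\delta,z)$, let $\beta$ be the length of the component of $\delta$ orthogonal to $z$, and let $\|\delta\|=|\delta_0|+\beta$. Then $2Q(\delta)=\beta^2-\delta_0^2$, and $\|\delta\|\gg1$ for $\delta\ne0$.

By Theorem \ref{t:weights}, $\fS(s,\delta)$ is holomorphic for $\sigma\ge\frac n2$, $t\ge1$, and is polynomially bounded there in $t$ and $\|\delta\|$. On $\sigma=\frac n2$ we have
\begin{equation}\label{e:Sbound}
\fS(s,\delta)\ll\begin{cases}t^{\frac12+\varepsilon}&Q(\delta)=0,\\ (t\|\delta\|)^\varepsilon&Q(\delta)\ne0,\ n\text{ even},\\ (t\|\delta\|)^\varepsilon|L(\frac12+it,\chi_\delta)|&Q(\delta)\ne0,\ n\text{ odd}.\end{cases}
\end{equation}
Indeed, the denominators in \eqref{e:L} are $\gg t^{-\varepsilon}$. If $Q(\delta)\neq0$, then $\prod_p\epsilon_p\ll\|\delta\|^\varepsilon$ by part (c) and the divisor bound. If $Q(\delta)=0$, part (c) shows that the denominators of the $\epsilon_p$ restore the missing Euler factors of $L(s-\frac n2,\chi)$ or $\zeta(2s-n)$.

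\begin{Prop}\label{p:delta}
The function $E_Q^*(s,z)$ grows at most polynomially in $t$ for $\frac n2\le\sigma\le n+1$. On $\sigma=\frac n2$,
$$E_Q^*(s,z)\ll t^{\frac12+\varepsilon}+t^{\frac{n-1}2}\sum_{\substack{\delta\in\Lambda^*\\ Q(\delta)\ne0}}\frac{|\fS(s,\delta)|}{\|\delta\|^{n/2}(1+\beta)^A(1+\|\delta\|/t)^A}.$$
\end{Prop}
\begin{proof}
\emph{Step 1: a dual expansion.} We use the delta symbol of Duke, Friedlander and Iwaniec \cite{DFI} as in \cite{HB}, but let its parameter vary with $v$. Fix $\omega\in C_c^\infty((1,2))$ of integral $1$, and $\vartheta\in C_c^\infty((-\frac12,\frac12))$ with $\vartheta(0)=1$. Put
$$h_1(u)=\sum_{j\ge1}\frac{\omega(j/u)}j,\qquad h_2(u)=\sum_{j\ge1}\frac{\omega(|u|/j)}j,\qquad c_0=\int_0^\infty\omega(u)\frac{du}u.$$
By Poisson summation, $h_1(u)-c_0$ and $h_2(\pm u)-c_0$ decay rapidly as $u\to\infty$, together with their derivatives.

Write $v=\ell z+v'$ with $v'\perp z$ and $|v'|=\ell+b$, so that $Q(v)/\ell=b+b^2/2\ell$. For $\ell>0$ define
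$$F_s(v)=\ell^{-s-1}f(\ell,b),\qquad f(\ell,b)=\vartheta(b/\ell)\bigl(h_1(\ell)-h_2(b+b^2/2\ell)\bigr),$$
and put $F_s(v)=0$ for $\ell\le0$. The function $f$ vanishes for $\ell\le\frac12$ and for $|b|\ge\ell/2$, and
\begin{equation}\label{e:f}
(\ell\partial_\ell)^i\partial_b^jf(\ell,b)\ll_{i,j}(1+|b|)^{-A}.
\end{equation}

For $v\in\Lambda$ with $\ell>0$, consider
$$\sum_{d\mid Q(v)}\Bigl(\omega\bigl(\tfrac d\ell\bigr)-\omega\bigl(\tfrac{|Q(v)|}{d\ell}\bigr)\Bigr).$$
This vanishes if $Q(v)\ne0$, and equals $\ell+O(\ell^{-A})$ if $Q(v)=0$. Multiply it by $\ell^{-s-1}\vartheta(b/\ell)$ and sum over $v$. Detect the divisibility by $\frac1d\sum_{r\mid d}c_r(Q(v))$, where $c_r$ is the Ramanujan sum. Then apply Poisson summation in each class modulo $r\Lambda$. For large $\sigma$ we obtain
\begin{equation}\label{e:dual}
\begin{split}
E_Q^*(s,z)+\mathcal R(s)&=\sum_{r\ge1}r^{-s-2}\sum_{v\in\Lambda}c_r(Q(v))F_s(v/r)\\
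&=\frac1{\sqrt\Delta}\sum_{\delta\in\Lambda^*}\fS(s,\delta)\widehat F_s(\delta).
\end{split}
\end{equation}
Here $\mathcal R$ is entire and bounded in vertical strips, and $\widehat F_s(\delta)=\int F_s(v)e((v,\delta))\,d\ell\,dv'$.

\emph{Step 2: the Fourier transform.} The Fourier transform of the surface measure on $S^n$, at a point of length $\rho$, has the form $\sum_\pm e(\pm\rho)a_\pm(\rho)$. Here $a_\pm^{(j)}(\rho)\ll(1+\rho)^{-\frac n2-j}$, and $a_\pm(\rho)=c_\pm\rho^{-\frac n2}+O(\rho^{-\frac n2-1})$ as $\rho\to\infty$. Using polar coordinates for $v'$, we get $\widehat F_s(\delta)=I_++I_-$, where $\eta_\pm=\delta_0\pm\beta$ and
\begin{align*}
I_\pm&=\int_{1/2}^\infty\ell^{n-1-s}e(\ell\eta_\pm)B_\pm(\ell)\,d\ell,\\
B_\pm(\ell)&=\int_\R f(\ell,b)(1+b/\ell)^na_\pm((\ell+b)\beta)\,e(\pm b\beta)\,db.
\end{align*}
We drop the subscript $\pm$. By \eqref{e:f} and integration by parts in $b$,
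\begin{equation}\label{e:B}
(\ell\partial_\ell)^jB(\ell)\ll_j(1+\ell\beta)^{-\frac n2}(1+\beta)^{-A}.
\end{equation}

Suppose first that $\eta\ne0$. We claim that
\begin{equation}\label{e:eta}
|\eta|\gg\|\delta\|(1+\beta)^{-2}.
\end{equation}
This is clear if $|\delta_0|\ge2\beta$ or $Q(\delta)=0$. Otherwise it follows from $|\eta_+\eta_-|=2|Q(\delta)|\ge1/\Delta$.

Split $I$ smoothly into dyadic pieces $\ell\asymp X$. By \eqref{e:B}, each piece is
$$\ll X^{n-\sigma}(1+X\beta)^{-\frac n2}(1+\beta)^{-A}\times\begin{cases}t^{-\frac12}&\text{if }X|\eta|\asymp t,\\ (t+X|\eta|)^{-A}&\text{otherwise}.\end{cases}$$
The first case is the second derivative test, and the second is repeated integration by parts. The sum of the pieces continues $I$ to all $\sigma$. On $\sigma=\frac n2$ it gives
\begin{equation}\label{e:I}
I\ll t^{-\frac12}\min(t/|\eta|,1/\beta)^{\frac n2}(1+\beta)^{-A}(1+|\eta|/t)^{-A}.
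\end{equation}

Next suppose that $\eta=0$ and $\delta\ne0$, so that $\beta=\frac12\|\delta\|\gg1$. The asymptotic formula for $a_\pm$ gives $B(\ell)=c(\beta)\ell^{-\frac n2}+O(\ell^{-\frac n2-1})$ uniformly in $\beta$. By \eqref{e:B} we have $c(\beta)\ll\beta^{-2A}$, and the error is also $O(\ell^{-\frac n2}\beta^{-2A})$. It is therefore $O(\ell^{-\frac{n+1}2}\beta^{-A})$. Hence $I$ continues to $\sigma\ge\frac n2$, $t\ge1$, and is $O(\beta^{-A})$ for bounded $\sigma$.

Finally, if $\delta=0$, Taylor's formula gives an asymptotic expansion of $B(\ell)$ in powers of $1/\ell$. So $I$ continues with real poles only, and is $O(1)$ for $t\geq1$ and bounded $\sigma$.

\emph{Step 3: conclusion.} These bounds show that the last series in \eqref{e:dual} converges locally uniformly for $\sigma\ge\frac n2$, $t\ge1$, and grows polynomially in $t$. On $\sigma=\frac n2$, the terms with $Q(\delta)=0$ satisfy $\widehat F_s(\delta)\ll(1+\|\delta\|)^{-A}$, and so they contribute $O(t^{\frac12+\varepsilon})$ by \eqref{e:Sbound}. For the other terms we insert \eqref{e:eta} into \eqref{e:I}.
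\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sup}]
The sum of $(1+\beta)^{-A}$ over all $\delta$ with $k\le\delta_0<k+1$ is bounded uniformly in $k$. Hence, for $\theta\le\frac n2-1$,
\begin{equation}\label{e:line}
\sum_{\delta\ne0}\|\delta\|^{\theta+\varepsilon-\frac n2}(1+\beta)^{-A}(1+\|\delta\|/t)^{-A}\ll t^{2\varepsilon}.
\end{equation}
For even $n$, Proposition \ref{p:delta}, \eqref{e:Sbound} and \eqref{e:line} with $\theta=0$ give $\nu_Q\le\frac{n-1}2$.

Let $n\ge3$ be odd. The conductor $q$ of $\chi_\delta$ is $O(\|\delta\|^2)$. Petrow and Young \cite{PY} proved that $L(\frac12+it,\chi_\delta)\ll(qt)^{\frac16+\varepsilon}$. Taking $\theta=\frac13$ gives $\nu_Q\le\frac{n-1}2+\frac16$, and under the Lindel\"of hypothesis the term $\frac16$ disappears. The approximate functional equation and the mean value theorem for Dirichlet polynomials give the standard bound
$$\int_T^{2T}|L(\tfrac12+it,\chi_\delta)|^2dt\ll(qT)^\varepsilon(T+\sqrt{qT})\ll(T\|\delta\|)^{1+2\varepsilon}.$$
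Minkowski's inequality and \eqref{e:line} with $\theta=\frac12$ now give $\tilde\nu_Q\le\frac{n-1}2$.

Since $\tilde\nu_Q\le\nu_Q$, it remains to show that $\tilde\nu_Q\ge\frac{n-1}2$. Choose $z$ with $cz\in\Lambda$ for some $c>0$. Then $c^{-s}E_Q(s,z)=\sum_{k\ge1}a_kk^{-s}$ is an ordinary Dirichlet series. Fix a nonzero $w\in C_c^\infty(\R^+)$ with $w\ge0$. The pole at $s=n$ and the identity $e(k)=1$ give, for large $X$,
$$X^n\ll\sum_ka_kw(k/X)e(k)=\frac1{2\pi i}\int_{(n+1)}c^{-s}E_Q(s,z)\widetilde w(s)\,ds,$$
where $\widetilde w(s)=\int_0^\infty w(u/X)e(u)u^{s-1}du$. As in Step 2, $\widetilde w(s)\ll X^{\sigma-\frac12}$ for $|t|\asymp X$, and $\widetilde w(s)\ll(X+|t|)^{-A}$ otherwise. Move the contour to $\sigma=\frac n2$. The poles are real, so their residues are negligible. We get
$$\int_{|t|\asymp X}|E_Q(\tfrac n2+it,z)|\,dt\gg X^{\frac{n+1}2}.$$
By the Cauchy--Schwarz inequality, the integral of $|E_Q|^2$ over the same range is $\gg X^n$.
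\end{proof}

\section{Eisenstein series of a single cusp}\label{s:cusps}
\subsection{Poles from theta series}
We construct residual forms as theta lifts. The mechanism is Rallis's tower property \cite{Ra}; see \cite{GJS} for the general relation between such lifts and poles. What we need in addition is control of the level and of the cusp.

In this section we rescale the bilinear form freely. Let $M$ be a $\Gamma$-invariant lattice in $\Lambda\otimes\Q$ on which the bilinear form is integral, but not necessarily even. We take cusps $\xi$ primitive in $M$, and put $M_\xi=(M\cap\xi^\perp)/\Z\xi$. For a positive definite lattice $R$ and $\tau$ in the Siegel upper half space of degree $g$, let
$$\theta^{(g)}_R(\tau)=\sum_{\mathbf v\in R^g}\exp\bigl(\pi i\tr(\tau(\mathbf v,\mathbf v))\bigr),$$
where $(\mathbf v,\mathbf v)$ is the Gram matrix. Modular forms are taken with the theta multiplier on a sufficiently small congruence subgroup, and $\langle\cdot,\cdot\rangle$ is the Petersson product.

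\begin{Prop}\label{p:theta}
Let $1\le g<\frac n2$. Suppose that $\langle\theta^{(g)}_{M_\xi},F\rangle\ne0$ for some holomorphic cusp form $F$ of degree $g$ and weight $\frac n2$. Then $E_\xi(s,z)$ has a pole at $s=n-g$.
\end{Prop}
\begin{proof}
Consider Siegel's theta function
$$\Theta(\tau,z)=\det(\Im\tau)^{\frac12}\sum_{\mathbf v\in M^g}\exp\bigl(\pi i\tr(\tau(\mathbf v,\mathbf v))-2\pi(\mathbf v,z)^t(\Im\tau)(\mathbf v,z)\bigr).$$
It has weight $\frac n2$ in $\tau$. Its translates under $\Sp_{2g}(\Z)$ are linear combinations of the same sums over cosets of $(2M)^g$ in $(\frac12M^*)^g$; see \cite{We}. Put $f(z)=\langle\Theta(\cdot,z),F\rangle$, which is $\Gamma$-invariant.

In the Weil representation, the Casimir operator of $\mathrm O(n+1,1)$ acts as an element of the center of the enveloping algebra of $\mathfrak{sp}_{2g}$ \cite{Pr}. The form $F$ is an eigenvector of this center and decays rapidly. Hence $f$ is a Laplace eigenfunction.

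Now use the coordinates at any cusp $\xi_j$, and let $y\to\infty$. By \eqref{e:coord}, every translate of $\Theta$ is $O(y^g\det(\Im\tau)^{1/2})$, uniformly for $\tau$ in a Siegel set. For fixed $\tau$, the terms in which some component of $\mathbf v$ has $c\ne0$ are exponentially small in total. In the other terms, the sum over the coordinates $a$ is a Riemann sum for a Gaussian, and it is asymptotic to $y^g\det(2\Im\tau)^{-1/2}$. By dominated convergence,
$$y^{-g}f(z)\to c_j:=2^{-g/2}\langle\theta^{(g)}_{M_{\xi_j}},F\rangle,$$
uniformly in $x$. Say $\xi=\xi_1$, so that $c_1\ne0$. Then the eigenvalue of $f$ is $g(n-g)$, and its constant term at $\xi_j$ is $c_jy^g$.

Suppose that $E_\xi$ is holomorphic at $n-g$. Then $E_\xi(n-g,\cdot)$ has the same eigenvalue as $f$. Apply Green's formula to these two functions on the quotient truncated at height $y$. As $y\to\infty$, the boundary term tends to a positive multiple of $(n-2g)c_1$. This must vanish, a contradiction.
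\end{proof}

\subsection{The pole at $n-1$}
We recall Siegel's theorem; see \cite{Si} and \cite[Chapter 11]{Iw}. Let $R$ be positive definite and integral of rank $n\ge5$. The weighted average $\bar\theta$ of the degree one theta series over its genus is an Eisenstein series, and $F=\theta^{(1)}_R-\bar\theta$ is a cusp form. Thus $\langle\theta_R^{(1)},F\rangle=\langle F,F\rangle$. So Proposition \ref{p:theta} applies with $g=1$ as soon as one representation number of $R=M_\xi$ differs from its genus average.

\begin{proof}[Proof of Theorem \ref{t:cusps}(1)]
Choose $M$ and the scaling so that $|\det M|$ is minimal, in the spirit of Watson \cite{Wa}. Let $k$ be the $p$-rank of $M^*/M$. The lattice $M^*\cap p^{-1}M$ with the form $p(\cdot,\cdot)$ is integral and $\Gamma$-invariant, and has determinant $p^{n+2-2k}\det M$. So $k\le\frac{n+2}2$. Restriction to $\xi^\perp$ lowers the rank modulo $p$ by at most $2$. Hence the Gram matrix of $R=M_\xi$ has rank at least $\frac n2-1\ge16$ modulo every prime.

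By Siegel's formula, the genus average of the number of vectors with $(v,v)=2$ is
$$\rho=\frac{(2\pi)^{n/2}}{2\Gamma(\frac n2)\sqrt{\det R}}\sum_{r\ge1}A_r,\qquad A_r=r^{-n}\sideset{}{^*}\sum_{b\bmod r}\ \sum_{v\in R/rR}e\Bigl(\frac{b((v,v)-2)}r\Bigr).$$
Here $A_1=1$, and $A_2\in\{0,1\}$ because $(v,v)$ is linear modulo $2$. The squared modulus of the inner sum is at most
$$r^n\#\{h\in R/rR:2(h,R)\subseteq r\Z\}\le r^{2n}(r/\gcd(r,2))^{-16}.$$
It follows that $\sum_{r\ge3}|A_r|\le2(\zeta(7)-1)<0.02$. For $n\ge34$ we have $(2\pi)^{n/2}/\Gamma(\frac n2)<1.78$, and so $0<\rho<2$. The number of such vectors in $R$ itself is an even integer, so it differs from $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cusps}(2)]
Let $M=\Z^{n+2}$ with $(v,v)=Q_n(v)$, and let $\xi_1=(1,0,\dots,0,1)$. Then $M_{\xi_1}=\Z^n$ has $2n$ unit vectors, the largest possible number. For $n\ge9$ its genus contains $E_8\oplus\Z^{n-8}$, which has fewer. So $E_{\xi_1}$ has a pole at $n-1$.

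For $n\le7$ there is one cusp and no exceptional pole \cite[\S1.2]{KY}. For $n=8$ there are two cusps \cite[\S1.3]{KY}. The group preserves the set of vectors with all coordinates odd, so the cusps are $\xi_1$ and $\xi_2=(1,\dots,1,3)$. If $\phi$ is the indicator function of that set, then
$$E^*(s,z;\phi)=(1-2^{-s})\zeta(s)E_{\xi_2}(s,z),\qquad E_Q=E_{\xi_1}+E_{\xi_2}.$$
By Proposition \ref{p:allpoles}, neither $E_{\xi_1}$ nor $E_{\xi_2}$ has an exceptional pole.
\end{proof}

\subsection{The other integers}
We adapt the signed sum of theta series introduced by Borcherds, Freitag and Weissauer \cite{BFW}, with a ternary code in place of the Leech lattice.

\begin{Lem}\label{l:code}
Let $n\ge35$ and $1\le g<\frac n2$. There is a totally isotropic subspace $C\subset\F_3^n$ of dimension $g$ whose nonzero vectors have more than $9$ nonzero coordinates.
\end{Lem}
\begin{proof}
It suffices to treat $g=\lfloor\frac{n-1}2\rfloor$. Self-dual ternary codes of minimum weight at least $12$ exist in lengths $36,40,44,48$; see the tables in \cite{RS}. Shortening them by one coordinate, or appending at most two zero coordinates, covers $35\le n\le50$.

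For $n\ge50$, choose a totally isotropic subspace of dimension $g$ at random. There are at least $(3^{\lfloor n/2\rfloor}+1)(3^g-1)$ nonzero isotropic vectors. By Witt's theorem, a given isotropic line therefore lies in the subspace with probability less than $3^{-\lfloor n/2\rfloor}$. The number of lines to avoid is $4\binom n3+32\binom n6+256\binom n9$. For $n=50,51$ this is less than $7.8\cdot10^{11}<3^{25}$, and it grows by a factor less than $3$ when $n$ increases by $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cusps}(3)]
Take $C$ as in Lemma \ref{l:code}, and let $P=\{v\in\Z^n:v\bmod3\in C^\perp\}$. Then $P^*=\frac13\{v\in\Z^n:v\bmod3\in C\}$. The quotient $P^*/P\cong\F_3^{2g}$ carries the nondegenerate form $3(u,v)\bmod3$. Its totally isotropic subspaces of dimension $g$ correspond to the unimodular lattices $R\supset P$, one of which is $\Z^n$.

These subspaces fall into two families. Let $\epsilon(R)=\pm1$ accordingly, with $\epsilon(\Z^n)=1$, and put
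$$F=\sum_R\epsilon(R)\theta_R^{(g)},\qquad\Phi=\sum_R\epsilon(R)\mathbf 1_{R^g}.$$
A totally isotropic subspace of dimension less than $g$ is fixed by some reflection, and reflections exchange the two families. So $\Phi(\mathbf v)=0$ unless the components of $\mathbf v$ are linearly independent in $P^*/P$.

We check that $F$ is a cusp form. The lattices $R$ have the same completions at all $p\ne3$. At $p=3$, the indicator function of $(R\otimes\Z_3)^g$ is fixed by $\Sp_{2g}(\Z_3)$ in the Weil representation. So every translate of $F$ under $\Sp_{2g}(\Z)$ is a theta series whose Schwartz function at $3$ is still $\Phi$. Only tuples of rank $g$ contribute to it, so its Fourier expansion is supported on positive definite matrices.

Next we check that $F\ne0$. If $v/3\in P^*$ is a unit vector, then $v$ has at most $9$ nonzero coordinates, so $v/3\in\Z^n$. Hence $\Phi(\mathbf v)\in\{0,1\}$ for every orthonormal tuple $\mathbf v$. The value $1$ occurs, because the coordinate vectors span $\Z^n/P$. So the Fourier coefficient of $F$ at the identity matrix is positive.

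Since $\langle F,F\rangle>0$, we have $\langle\theta^{(g)}_R,F\rangle\ne0$ for some $R$. The lattice $R\oplus\langle1\rangle\oplus\langle-1\rangle$ is odd, indefinite and unimodular, so it is isometric to $M=(\Z^{n+2},Q_n)$. Thus $R\cong M_\xi$ for some cusp $\xi$, and Proposition \ref{p:theta} gives a pole at $n-g$.
\end{proof}

\section{Calculation of the Fourier coefficients}\label{s:calc}
We now prove Theorem \ref{t:weights}. We may assume that $\Re(s)>n+2$, so that all sums converge absolutely.

\subsection{Unfolding}
Put $\Lambda^0=\Lambda\cap\xi^\perp$. For $v\in\Lambda^*$ let $c(v)=-(v,\xi)\in\Z$, and let $\Lambda^*(c)$ be the set where $c(v)=c$. The terms of $E^*(s,z;\phi)$ with $c(v)=0$ sum to $\zeta_\xi(s;\phi)y^s$.

Let $c\ge1$ and $v\in\Lambda^*(c)$. Since $Q(v+j\xi)=Q(v)-jc$, the class $v+\Z\xi$ contains a zero of $Q$ exactly when $c\mid Q(v)$, and then it contains only one. By \eqref{e:height}, this zero contributes $\phi(v)c^{-s}f(x-v_W/c)$, where $f(x)=(2y)^s(|x|^2+y^2)^{-s}$. Both $\phi(v)$ and the condition $c\mid Q(v)$ are invariant under $c\Lambda^0$. By Poisson summation over $\Lambda_\xi$, the terms with $c\ge1$ therefore sum to
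$$\frac N{\sqrt\Delta}\sum_{\lambda\in\Lambda_\xi^*}\widehat f(\lambda)\,e((\lambda,x))\sum_{c\ge1}\frac{T(c,\lambda)}{c^s},$$
where
$$T(c,\lambda)=\sum_{\substack{v\in\Lambda^*(c)/(\Z\xi+c\Lambda^0)\\ c\mid Q(v)}}\phi(v)\,e\Bigl(-\frac{(\lambda,v)}c\Bigr).$$
The Fourier transform of $f$ is classical:
$$\widehat f(0)=\frac{2^s\pi^{\frac n2}\Gamma(s-\frac n2)}{\Gamma(s)}y^{n-s},\qquad\widehat f(\lambda)=\frac{2^{s+1}\pi^s}{\Gamma(s)}|\lambda|^{s-\frac n2}y^{\frac n2}K_{s-\frac n2}(2\pi|\lambda|y).$$
So part (a) follows from the next identity, which replaces a sum that depends on the cusp by complete sums over the whole lattice.

\begin{Lem}
With $\delta$ running over $(\Lambda^*\cap\xi^\perp)/\Z\xi$, we have
$$N\,T(c,\lambda)=\sum_{rd=c}d^{n-1}r^{-2}\sum_{d\delta_W=\lambda}e(d(\delta,\xi'))S_\phi(r,\delta).$$
\end{Lem}
\begin{proof}
For $rd=c$ and $\mu\in\Lambda_\xi^*$ put
$$H(r,d,\mu)=\sideset{}{^*}\sum_{b\bmod r}\ \sum_{v\in\Lambda^*(c)/(\Z\xi+r\Lambda^0)}\phi(v)\,e\Bigl(\frac{bQ(v)-(\mu,v)}r\Bigr).$$
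In $T(c,\lambda)$, detect the condition $c\mid Q(v)$ by $\frac1c\sum_{rd=c}\sum^*_{b\bmod r}e(bQ(v)/r)$. Replacing $v$ by $v+rk$ with $k\in\Lambda^0$ multiplies the summand by $e(-(\lambda,k)/d)$. So only those $d$ with $\lambda/d\in\Lambda_\xi^*$ contribute, and
\begin{equation}\label{e:T}
T(c,\lambda)=\sum_{\substack{rd=c\\ \lambda/d\in\Lambda_\xi^*}}d^{n-1}r^{-1}H(r,d,\lambda/d).
\end{equation}

Now let $\delta=\mu+t\xi$. For fixed $\mu$, the number $t$ runs over a coset of $N^{-1}\Z$ modulo $\Z$. In $S_\phi(r,\delta)$, sum first over the translates $v+j\xi$ with $j$ modulo $r$. This gives a factor $r$ and the condition $r\mid c(v)$. Hence $e(d(\delta,\xi'))S_\phi(r,\delta)$ equals
$$r\sideset{}{^*}\sum_{b\bmod r}\ \sum_{\substack{v\in\Lambda^*/(\Z\xi+r\Lambda)\\ r\mid c(v)}}\phi(v)\,e\Bigl(\frac{bQ(v)-(\mu,v)}r\Bigr)e\Bigl(t\Bigl(\frac{c(v)}r-d\Bigr)\Bigr).$$
The sum over $t$ removes all classes except those with $c(v)\equiv rd\pmod{rN}$. Since $c(r\Lambda)=rN\Z$, each of these has a representative with $c(v)=rd$, unique modulo $\Z\xi+r\Lambda^0$. For this representative the sum over $t$ equals $N$. Therefore
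$$\sum_{\delta_W=\mu}e(d(\delta,\xi'))S_\phi(r,\delta)=rN\,H(r,d,\mu),$$
and the lemma follows from \eqref{e:T}.
\end{proof}

\subsection{The Euler product}
Let $\phi$ be pure. By the Chinese remainder theorem, $r^{-n-2}S_\phi(r,\delta)$ is the product over all $p$ of
$$\sideset{}{^*}\sum_{b\bmod p^k}\int_{\Lambda_p^*}\phi_p(v)\,e_p\Bigl(\frac{bQ(v)-(v,\delta)}r\Bigr)dv,\qquad k=v_p(r).$$
Write $r=p^ku$, and substitute $v\mapsto uv$ and $b\mapsto b/u$. The factor at $p$ becomes $\psi_p(u)\sigma_p(k,\delta)$. Collecting the character values gives
\begin{equation}\label{e:Euler}
\fS_\phi(s,\delta)=\prod_p\sum_{k\ge0}\sigma_p(k,\delta)\bigl(\psi^{(p)}(p)p^{n-s}\bigr)^k.
\end{equation}

\subsection{The local factors}
Completing the square, with $b$ represented by units of $\Z_p$, gives
$$\sigma_p(k,\delta)=\sideset{}{^*}\sum_{b\bmod p^k}e_p\Bigl(-\frac{Q(\delta)}{bp^k}\Bigr)\int_{\Lambda_p^*}\phi_p(v+\delta/b)\,e_p\Bigl(\frac{bQ(v)}{p^k}\Bigr)dv.$$
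This depends only on $\delta+\Lambda_p$ and $Q(\delta)$. For $k\ge\kappa_p$, the form $p^kQ$ is integer valued on $\Lambda_p^*$. By \eqref{e:Weil}, only the coset $\Lambda_p$ then contributes to the integral, and
\begin{equation}\label{e:large}
\begin{split}
\sigma_p(k,\delta)&=\phi_p(\delta)\,|\Delta|_p^{-\frac12}p^{-\frac{k(n+2)}2}\,T_k,\\
T_k&=\sideset{}{^*}\sum_{b\bmod p^k}\overline{\psi_p}(b)\gamma_p(bp^kQ)\,e_p\Bigl(-\frac{Q(\delta)}{bp^k}\Bigr).
\end{split}
\end{equation}
Put $\alpha=v_p(Q(\delta))\ge-\kappa_p$, with $\alpha=\infty$ if $Q(\delta)=0$.

\begin{proof}[Proof of Theorem \ref{t:weights}(c)]
The bound $O(p^{-kn/2})$ follows from $|T_k|\le p^k$. Let $c=\max(\kappa_p,v_p(4p))$. Elements of $1+p^c\Z_p$ are squares on which $\psi_p$ is trivial, so $\overline{\psi_p}(b)\gamma_p(bp^kQ)$ is invariant under this group. Averaging over it shows that $\sigma_p(k,\delta)=0$ when $k\ge\kappa_p$ and $k>\alpha+c$. Both conditions hold for
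$$k>v_p(16p\Delta^2Q(\delta))=\alpha+2\kappa_p+v_p(4p).$$

If $Q(\delta)=0$ and $k\ge\kappa_p$, then $T_{k+2}=p^2T_k$, which is the first recursion. If moreover $n$ is even and $\phi$ is trivial, then $T_k=\gamma_p(Q)\sum^*_b(bp^k,(-1)^{n/2}\Delta)_p$. This vanishes when $\chi(p)=0$, and otherwise $T_{k+1}=p\chi(p)T_k$. This gives the second recursion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weights}(b)]
It remains to evaluate the factor of \eqref{e:Euler} at $p\nmid2\Delta$. With $Y=\psi(p)p^{\frac n2-s}$, it equals $1+\sum_{k\ge1}p^{-k}T_kY^k$ by \eqref{e:large}. Diagonalize $Q$ over $\Z_p$. The classical evaluation of quadratic Gauss sums gives $\gamma_p(bp^kQ)=1$ for even $k$, and
$$\gamma_p(bp^kQ)=\iota_p^{n+2}\Bigl(\frac{-(2b)^n\Delta}p\Bigr)\quad\text{for odd }k,$$
where $\iota_p=1$ or $i$ according as $p\equiv1$ or $3\pmod4$. Recall also that $p^{-k}c_{p^k}(Q(\delta))$ equals $1-\frac1p$ for $1\le k\le\alpha$, equals $-\frac1p$ for $k=\alpha+1$, and vanishes for larger $k$.

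Let $n$ be even. Then $T_k=\chi(p)^kc_{p^k}(Q(\delta))$, so the factor is
$$\Bigl(1-\frac{\chi(p)Y}p\Bigr)\sum_{0\le j\le\alpha}(\chi(p)Y)^j.$$

Let $n$ be odd. For even $k$ we have $T_k=c_{p^k}(Q(\delta))$. For odd $k$, the sum $T_k$ is a Gauss sum for the Legendre symbol. It vanishes unless $k=\alpha+1$, and then
$$T_k=\iota_p^{n+3}\Bigl(\frac{2\Delta Q(\delta)p^{-\alpha}}p\Bigr)p^{k-\frac12}=\chi_\delta(p)p^{k-\frac12}.$$
If $\alpha=\infty$, the factor is therefore $(1-Y^2/p)/(1-Y^2)$. If $\alpha$ is finite, it is
$$1+\Bigl(1-\frac1p\Bigr)\sum_{0<2j\le\alpha}Y^{2j}+Y^{\alpha+1}\times\begin{cases}-p^{-1}&\alpha\text{ odd},\\ \chi_\delta(p)p^{-\frac12}&\alpha\text{ even}.\end{cases}$$
We have $\chi_\delta(p)=0$ for odd $\alpha$ and $\chi_\delta(p)^2=1$ for even $\alpha$. In both cases the last expression equals
$$\frac{1-Y^2/p}{1-\chi_\delta(p)p^{-1/2}Y}\,\epsilon_p(s,\delta),$$
with $\epsilon_p$ as in \eqref{e:good}. Taking the product over $p$ gives \eqref{e:L}.
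\end{proof}

\begin{thebibliography}{CLPS}
\bibitem[Bl]{Bl} V. Blomer, \emph{Epstein zeta-functions, subconvexity, and the purity conjecture}, J. Inst. Math. Jussieu 19 (2020).
\bibitem[Bo]{Bo} R. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998).
\bibitem[BFW]{BFW} R. Borcherds, E. Freitag and R. Weissauer, \emph{A Siegel cusp form of degree 12 and weight 12}, J. Reine Angew. Math. 494 (1998).
\bibitem[BK]{BK} J. H. Bruinier and M. Kuss, \emph{Eisenstein series attached to lattices and modular forms on orthogonal groups}, Manuscripta Math. 106 (2001).
\bibitem[BLS]{BLS} M. Burger, J.-S. Li and P. Sarnak, \emph{Ramanujan duals and automorphic spectrum}, Bull. Amer. Math. Soc. 26 (1992).
\bibitem[CLPS]{CLPS} J. Cogdell, J.-S. Li, I. Piatetski-Shapiro and P. Sarnak, \emph{Poincar\'e series for $\SO(n,1)$}, Acta Math. 167 (1991).
\bibitem[DFI]{DFI} W. Duke, J. Friedlander and H. Iwaniec, \emph{Bounds for automorphic $L$-functions}, Invent. Math. 112 (1993).
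\bibitem[GJS]{GJS} D. Ginzburg, D. Jiang and D. Soudry, \emph{Poles of $L$-functions and theta liftings for orthogonal groups}, J. Inst. Math. Jussieu 8 (2009).
\bibitem[HB]{HB} D. R. Heath-Brown, \emph{A new form of the circle method, and its application to quadratic forms}, J. Reine Angew. Math. 481 (1996).
\bibitem[Hi]{Hi} Y. Hirai, \emph{Eisenstein series on orthogonal groups $O(1,m+1)$ and $O(2,m+2)$}, Hiroshima Math. J. 28 (1998).
\bibitem[Iw]{Iw} H. Iwaniec, \emph{Topics in classical automorphic forms}, Amer. Math. Soc., 1997.
\bibitem[KKL]{KKL} D. Kelmer, A. Kontorovich and C. Lutsko, \emph{Norm bounds on Eisenstein series}, arXiv:2305.15162.
\bibitem[KY]{KY} D. Kelmer and S. Yu, \emph{Fourier expansion of light-cone Eisenstein series}, arXiv:2209.06696.
\bibitem[KY2]{KY2} D. Kelmer and S. Yu, \emph{Second moment of incomplete Eisenstein series revisited}, arXiv:2611.05764.
\bibitem[Ki]{Ki} P. Kiefer, \emph{Orthogonal Eisenstein series and theta lifts}, arXiv:2109.06603.
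\bibitem[PY]{PY} I. Petrow and M. Young, \emph{The fourth moment of Dirichlet $L$-functions along a coset and the Weyl bound}, Duke Math. J. 172 (2023).
\bibitem[Pr]{Pr} T. Przebinda, \emph{The duality correspondence of infinitesimal characters}, Colloq. Math. 70 (1996).
\bibitem[RS]{RS} E. Rains and N. J. A. Sloane, \emph{Self-dual codes}, in Handbook of Coding Theory, Elsevier, 1998.
\bibitem[Ra]{Ra} S. Rallis, \emph{On the Howe duality conjecture}, Compositio Math. 51 (1984).
\bibitem[Se]{Se} A. Selberg, \emph{Discontinuous groups and harmonic analysis}, Proc. Internat. Congr. Math., Stockholm, 1962.
\bibitem[Si]{Si} C. L. Siegel, \emph{\"Uber die analytische Theorie der quadratischen Formen}, Ann. of Math. 36 (1935).
\bibitem[Wa]{Wa} G. L. Watson, \emph{Transformations of a quadratic form which do not increase the class-number}, Proc. London Math. Soc. 12 (1962).
\bibitem[We]{We} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964).
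\end{thebibliography}
\end{document}
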